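\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\renewcommand{\Bar}{\overline}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\title{Closure finite cylindrical algebraic decomposition\\ is triply exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We show that if the coordinates are not to be changed, a
cylindrical algebraic decomposition of $\RR^n$ that is closure finite,
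or that merely presents a given compact set as a CW complex, can
require triply exponentially many cells. This happens already for
$O(n)$ quadrics. We also construct, in any given coordinates, a closure
finite decomposition that is a Whitney stratification and has nearly
the least possible size in the worst case. For $O(n)$ quadrics the two
bounds agree in the form $2^{2^{2^{n/2+O(\log n)}}}$.

\section{Introduction}\label{sect:intro}

A cylindrical algebraic decomposition (or c.a.d.: see
Definition~\ref{def:cad}) cuts $\RR^n$ into cells on which some given
polynomials have constant signs. Collins~\cite{collins} introduced it
in order to eliminate quantifiers, and his algorithm produces
$(sd)^{2^{O(n)}}$ cells from $s$ polynomials of degree at most~$d$.
Since the work of Schwartz and Sharir~\cite{SS} on motion planning it
has also been a standard route to the topology of a semi-algebraic set.

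For topology the cells have to fit together. The usual requirement is
\emph{closure finiteness}, also called the frontier condition: the
closure of each cell should be a union of cells. Collins' decomposition
need not satisfy it. A generic linear change of coordinates repairs
this, and even gives a regular cell complex, within the same doubly
exponential bound~\cite{SS,BPR}. However, such a change destroys
sparsity, and it loses the projections for which a c.a.d.\ is often
wanted.

\begin{question}\label{qu:main}
Suppose that the coordinates on $\RR^n$ are fixed.
\begin{enumerate}
\item[(i)] How many cells does a closure finite c.a.d.\ need? Is there
  still a doubly exponential bound?
\item[(ii)] Does it help to ask only for a CW complex?
\end{enumerate}
\end{question}

Most earlier work concerns low dimension or extra hypotheses.
Lazard~\cite{lazard} introduced strong c.a.d.s, which are in particular
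closure finite, and constructed them in $\RR^3$. Basu, Gabrielov and
Vorobjov~\cite{BGV} obtained regular cells for sets of dimension at
most~$2$. Davenport, Locatelli and Sankaran~\cite{DLS} asked for
c.a.d.s that are CW complexes or regular cell complexes, and gave
sufficient conditions for regularity. Michel~\cite{michel} has since
answered several of their questions by examples. See
also~\cite{basusurvey} for the problem of avoiding the change of
coordinates.

The closest result to ours is due to Baker~\cite{baker}, who constructs
closure finite c.a.d.s in every dimension. That algorithm runs through
the $2^n$ types of cell in lexicographic order, refining the
decomposition as it goes, and the resulting bound is triply
exponential. The only lower bounds known to us are the doubly
exponential ones of Davenport and Heintz~\cite{DH} and of Brown and
Davenport~\cite{BD}, which hold for every c.a.d.\ and make no use of
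closures.

We show that the third exponential is unavoidable, and we determine it.
Let $M(n,s,d)$ be the least number such that any $s$ polynomials of
degree at most $d$ in $n$ variables admit a sign-invariant closure
finite c.a.d.\ with at most that many cells. Then for $n\ge10$,
$s\ge6n$ and $d\ge2$ we have
\begin{equation}\label{eq:main}
(sd)^{2^{2^{n/2-6}}}\ \le\ M(n,s,d)\ \le\ (sd)^{2^{2^{n/2+\log_2n+O(1)}}}.
\end{equation}

The lower bound is proved in Section~\ref{subsect:lower}: see
Theorems~\ref{thm:lower} and~\ref{thm:compact}. It needs only that the
boundary of each cell lie in cells of smaller dimension. It therefore
applies to CW complexes, and to strong c.a.d.s and regular cell
complexes whenever they exist. No algorithm can output any of these in
doubly exponential time for all inputs unless it changes the
coordinates.

The upper bound is proved in Section~\ref{subsect:upper}: see
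Theorem~\ref{thm:upper}. It uses $O(2^{n/2})$ refinements instead of
$2^n$, and the c.a.d.\ it produces is a Whitney stratification and is a
CW complex on every compact union of cells. We do not claim that it is
strong or regular.

One mechanism lies behind both bounds. Projection moves information
from later coordinates to earlier ones, and closure can move it back,
at the price of two coordinates. For the lower bound we exploit this to
double the length of a computation whenever two variables are added.
Doubling with a bounded number of new variables is the idea
of~\cite{DH}; what is new is that closure lets each step of the
computation act on a whole set of numbers and roughly square its size.
For the upper bound we give the coordinates weights in geometric
progression with ratio $\sqrt2$, and use them to show that the price
always has to be paid.

Section~\ref{sect:cells} sets out the background, and the main results
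are in Section~\ref{sect:cad}. In Section~\ref{sect:order} we observe
that reordering the variables does not help.

\section{Cells and cell decompositions}\label{sect:cells}

We write $\pi_j$ for the projection of any $\RR^l$, $l\ge j$, onto the
first $j$ coordinates, and $\BB^e$ for the open unit ball in $\RR^e$.
The closure of $X$ is $\Bar X$, and its \emph{boundary} is
$\partial X=\Bar X\setminus X$.

The following example shows how closure moves information to a later
coordinate.

\begin{example}\label{ex:slope}
Consider the polynomials $x$, $y$, $2y-x$ and $xz-y$. Cut the line at
$x=0$, cut the plane along $y=0$ and $y=x/2$, and cut $\RR^3$ along
$z=y/x$ where $x\ne0$. This gives a sign-invariant c.a.d.\ in which the
whole $z$-axis is one cell. But $\{(x,x/2,1/2)\mid x>0\}$ is also a
cell, with boundary $(0,0,1/2)$. To obtain closure finiteness we must
cut the axis there: the slope of a line in the plane has become a value
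of~$z$.
\end{example}

\subsection{Definitions and terminology}\label{subsect:terms}

We follow the terminology of~\cite{DLS}. An \emph{$e$-cell} is a subset
of $\RR^n$ homeomorphic to $\BB^e$, and a \emph{cell decomposition} is
a partition into cells. All our decompositions are finite.

\begin{definition}\label{def:skeletal}
A cell $C$ of a cell decomposition $\cP$ is \emph{closure finite} if
$\partial C$ is a union of cells of $\cP$. It is \emph{skeletal} if
$\partial C$ is contained in the union of the cells of $\cP$ of
dimension less than $\dim C$. We apply either word to $\cP$ if it
applies to all the cells.
\end{definition}

A cell decomposition of a compact set is a \emph{CW complex} if it is
skeletal and each $e$-cell $C$ has a \emph{characteristic map}: a
continuous map $\Bar\BB^e\to\Bar C$ that restricts to a homeomorphism
$\BB^e\to C$. Regular cell complexes are CW complexes, and strong
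c.a.d.s are closure finite \cite[Corollary~2.14]{DLS}.

\begin{definition}\label{def:whitney}
Let $X$ and $Y$ be disjoint smooth submanifolds of $\RR^n$. The pair
$(X,Y)$ is \emph{Whitney regular at $z\in Y$} if the following holds.
Whenever $a_\nu\in X$ and $b_\nu\in Y$ tend to $z$, the lines
$\RR(a_\nu-b_\nu)$ tend to $\ell$, and the tangent spaces $T_{a_\nu}X$
tend to $\tau$, we have $\ell\subseteq\tau$.
\end{definition}

This is Whitney's condition~(b). It implies condition~(a), which says
that $T_zY\subseteq\tau$ for all such $\tau$: see~\cite[\S2]{mather}.
A \emph{Whitney stratification} is a finite partition into smooth
submanifolds such that all pairs are Whitney regular everywhere. We use
the following consequence of the Thom--Mather theory
\cite[\S10]{mather}, \cite[Chapter~II, \S5]{GWPL}.

\begin{theorem}\label{thm:mather}
In a Whitney stratification of a closed subset of $\RR^n$ with
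connected strata, the closure of each stratum is a union of strata.
\end{theorem}

\subsection{Semi-algebraic cell decompositions}\label{subsect:semialg}

A semi-algebraic set $X$ satisfies $\dim\Bar X=\dim X$, and
$\dim\partial X<\dim X$ if $X\ne\emptyset$ \cite[\S2.8]{BCR}. In
particular a closure finite semi-algebraic decomposition is skeletal.
\emph{Nash} means semi-algebraic and $C^\infty$. The next result goes
back to Whitney: see \cite[\S9.7]{BCR}.

\begin{theorem}\label{thm:generic}
If $X$ and $Y\neq\emptyset$ are disjoint Nash submanifolds of $\RR^n$,
the points of $Y$ at which $(X,Y)$ is not Whitney regular form a
semi-algebraic set of dimension less than $\dim Y$.
\end{theorem}

Characteristic maps present no difficulty for semi-algebraic cells.

\begin{proposition}\label{prop:CW}
Let $\cP$ be a skeletal decomposition of a compact set into cells that
are semi-algebraically homeomorphic to open balls. Then $\cP$ is a CW
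complex.
\end{proposition}

\begin{proof}
Let $\varphi\colon\BB^e\to C\in\cP$ be a semi-algebraic homeomorphism,
with $e\ge1$. Let $Y\subset\Bar\BB^e\times\Bar C$ be the closure of its
graph, and put $f(x,z)=1-\|x\|$ on $Y$, so that the graph is
$\{f>0\}$. By the triangulation theorem for functions
\cite[Chapter~4]{coste} we may identify $Y$ with a finite simplicial
complex on whose simplices $f$ is affine. Choose $\varepsilon>0$ less
than all the positive values of $f$ at vertices.

If $f(q)\le\varepsilon$, then the vertices at which $f=0$ carry
positive total weight in the barycentric coordinates of $q$. Discarding
the other coordinates and normalising gives a point
$a(q)\in f^{-1}(0)$ that depends continuously on $q$. The continuous
map
\[
f^{-1}(\varepsilon)\times[0,1]\to Y,\qquad
(q,\sigma)\mapsto a(q)+\sigma(q-a(q))
\]
restricts to a homeomorphism
$f^{-1}(\varepsilon)\times(0,1]\to f^{-1}((0,\varepsilon])$. Now
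$f^{-1}([\varepsilon,1])$ is a closed $e$-ball with boundary sphere
$f^{-1}(\varepsilon)$. Attaching the collar
$f^{-1}(\varepsilon)\times[0,1]$ to it gives a map from a closed
$e$-ball to $Y$ that takes the interior homeomorphically onto the
graph. Compose this with the projection $Y\to\Bar C$.
\end{proof}

\section{Cylindrical algebraic decomposition}\label{sect:cad}

\begin{definition}\label{def:cad}
A \emph{c.a.d.}\ $\cP=\cP_n$ of $\RR^n$ is built from
$\cP_0=\{\RR^0\}$ through decompositions $\cP_j$ of $\RR^j$, as
follows. For each $D\in\cP_{j-1}$ there are continuous semi-algebraic
functions $g_1<\dots<g_r$ on $D$, with $r\ge0$. The cells of $\cP_j$
over $D$ are their graphs, called \emph{sections}, and the $r+1$
components of the rest of $D\times\RR$, called \emph{sectors}. If all
the functions are Nash, we call $\cP$ and its cells \emph{Nash}.
\end{definition}

We say that $\cP$ is \emph{adapted} to a set if that set is a union of
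cells. It is \emph{$\bF$-invariant}, for a set $\bF$ of polynomials, if
each $f\in\bF$ has constant sign on each cell. We write $\Sigma_j(\cP)$
for the union of the sections of $\cP_j$.

For a word $i\in\{0,1\}^n$ we write $|i|$ for the sum of its letters,
and $i_{\le j}$ and $i_{<j}$ for its initial segments. The \emph{type}
of $C\in\cP$ is the word $i$ with $i_j=0$ if $\pi_jC$ is a section and
$i_j=1$ if it is a sector. The coordinates $x_j$ with $i_j=1$ identify
$C$ with an open subset of $\RR^{|i|}$, by a Nash diffeomorphism if $C$
is Nash, and $C$ is semi-algebraically homeomorphic to $\BB^{|i|}$.
Thus the cell containing a point $z$ has dimension
\[
\dim_\cP z=\#\{j\mid \pi_jz\notin\Sigma_j(\cP)\}.
\]

\begin{lemma}\label{lem:crossing}
Let $p\in D\in\cP_{j-1}$, and let $f$ and $g$ be continuous functions
on a neighbourhood of $p$ in $D$ whose graphs lie in $\Sigma_j(\cP)$.
If $f(p)=g(p)$, then $f=g$ near $p$. If $f$ is defined on all of $D$,
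its graph is a cell.
\end{lemma}

\begin{proof}
The sections over $D$ are finitely many disjoint graphs of continuous
functions, so near $p$ both $f$ and $g$ follow the one through
$(p,f(p))$. The last statement follows because $D$ is connected.
\end{proof}

\subsection{Skeletal c.a.d.s}\label{subsect:lower}

In this section we prove the lower bound. Take $m\ge1$ and $n=2m+2$,
and name the coordinates, in order,
\[
t_1,\ y_1,\ \dots,\ t_m,\ y_m,\ v,\ w.
\]
Let $K=[0,2]^n$, and let $\bG_m$ consist of the $m+3$ polynomials
\[
wt_i-y_i\ \ (1\le i\le m),\qquad w-v,\qquad (w-v)t_m-y_m,\qquad wt_m-vy_m.
\]

\begin{definition}\label{def:admissible}
A c.a.d.\ $\cP$ of $\RR^{2m+2}$ is \emph{admissible} if it is adapted
to $K$ and to $K\cap\{g=0\}$ for each $g\in\bG_m$, and all its cells in
$K$ are skeletal. A number $a\in(0,1]$ is a \emph{wall} of $\cP$ if
$\dim_\cP z<n$ for every $z\in K$ with last coordinate $a$. A number
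$c\in(0,1]$ is \emph{stored} in $\cP$ if $(t,ct)\in\Sigma_2(\cP)$ for
all sufficiently small $t>0$.
\end{definition}

Let $\cP$ be admissible, and write $\Sigma_j=\Sigma_j(\cP)$. We shall
use four facts.
\begin{enumerate}
\item[(A1)] Each $[0,2]^j$ is a union of cells of $\cP_j$. Hence
  $[0,2]^{j-1}\times\{0\}\subseteq\Sigma_j$, and if $D\in\cP_{j-1}$
  lies in $[0,2]^{j-1}$ then $D\times\{0\}\in\cP_j$ by
  Lemma~\ref{lem:crossing}.
\item[(A2)] If $g\in\bG_m$ vanishes at $z\in K$, and the coefficient of
  $w$ in $g$ does not, then $z\in\Sigma_n$. Indeed $g$ vanishes on the
  cell of $z$, which therefore cannot be a sector.
\item[(A3)] Suppose that $z_\nu\in K$ tend to $z$, that
  $\dim_\cP z_\nu\le e$, and that no $z_\nu$ is in the cell of $z$.
  Then $\dim_\cP z<e$. Indeed some cell $C\subseteq K$ contains
  infinitely many $z_\nu$, so $z\in\partial C$, and $C$ is skeletal.
\item[(A4)] Suppose $m\ge2$ and $q\in[0,2]^2$. The non-empty fibres of
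  the cells over $q$ form an admissible c.a.d.\ $\cP^q$ of
  $\RR^{n-2}$. Indeed, deleting $wt_1-y_1$ from $\bG_m$ leaves a copy
  of $\bG_{m-1}$ in the last $n-2$ variables. Moreover the boundary of
  the fibre of $C$ lies in the fibre of $\partial C$, and passing to
  the fibre lowers the dimensions of all cells over $q$ by the same
  amount.
\end{enumerate}

The first lemma is Example~\ref{ex:slope} with extra variables.

\begin{lemma}\label{lem:release}
If $c$ is stored in an admissible c.a.d.\ $\cP$, then $(0,\dots,0,c)$
is a $0$-cell of $\cP$. If $m\ge2$, then $c$ is also a wall of
$\cP^{(0,0)}$.
\end{lemma}

\begin{proof}
Fix $x\in[0,2]^{n-3}$ and put $z_t=(t,ct,x,c)$. For small $t>0$ we have
$z_t\in K$ and $\pi_2z_t\in\Sigma_2$. Also $z_t\in\Sigma_n$, by~(A2)
applied to $wt_1-y_1$. So $\dim_\cP z_t\le n-2$, and if $x=0$ then
$\dim_\cP z_t\le1$ by~(A1). Since $0\in\Sigma_1$, the point $z_t$ is
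not in the cell of $z_0$. By~(A3) we get $\dim_\cP z_0<n-2$, and
$\dim_\cP z_0=0$ if $x=0$. As $(0,0)$ is a $0$-cell of $\cP_2$, this
proves both statements.
\end{proof}

The computation that we shall iterate is the following. For
$A\subseteq(0,1]$ put
\[
\Psi(A)=\{b-a\mid a,b\in A,\ a<b\}\ \cup\ \{b/a\mid a,b\in A,\ b\le a\}
\ \subseteq\ (0,1].
\]

\begin{proposition}\label{prop:doubling}
Let $\cP$ be an admissible c.a.d.\ of $\RR^{2m+2}$ and let $A$ be a set
of walls of $\cP$. Then $(0,\dots,0,c)$ is a $0$-cell of $\cP$ for
every $c\in\Psi^{2^{m-1}}(A)$.
\end{proposition}

\begin{proof}
We write $t$ and $y$ for $t_1$ and $y_1$. Note that $\Sigma_1$ is
finite. So if $c\in(0,1]$ is not stored, there is a point
$p=(t_0,ct_0)$, with $0<t_0<1$, that lies in a $2$-cell $D$ of $\cP_2$.
This cell is open, and by~(A1) it lies in $(0,2)^2$.

Suppose first that $m=1$. Let $c$ be $b-a$ or $b/a$, with $a,b\in A$.
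By Lemma~\ref{lem:release} it is enough to show that $c$ is stored. If
it is not, take $p$ and $D$ as above.

We claim that $D\times\{a\}\subseteq\Sigma_3$. Otherwise some $(q,a)$
with $q\in D$ lies in an open cell $E\subseteq[0,2]^3$ of $\cP_3$. Over
$E$ the graph $w=a$ lies in $\Sigma_4$ because $a$ is a wall, and the
graph $w=v$ lies in $\Sigma_4$ by~(A2). The two functions agree at
$(q,a)$ but not on a neighbourhood, contrary to
Lemma~\ref{lem:crossing}. This proves the claim, and so $D\times\{a\}$
is a cell of $\cP_3$.

Next, $D\times\{a\}\times\{b\}\subseteq\Sigma_4$. For if $q\in D$ and
$\varepsilon>0$ is small, then $\dim_\cP(q,a+\varepsilon,b)\le3$
because $b$ is a wall, and this point is not in the cell of $(q,a,b)$
because $(q,a+\varepsilon)\notin\Sigma_3$. By~(A3) we have
$\dim_\cP(q,a,b)\le2=\dim D$, so $(q,a,b)\in\Sigma_4$.

Now put $f(t,y)=a+y/t$ if $c=b-a$, and $f(t,y)=ay/t$ if $c=b/a$. Then
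$f(p)=b$. For $q$ near $p$ the point $(q,a,f(q))$ lies in $K$ and is a
zero of $(w-v)t-y$ or of $wt-vy$, so it is in $\Sigma_4$ by~(A2).
Lemma~\ref{lem:crossing}, applied over $D\times\{a\}$, shows that $f$
is constant near $p$, which is false.

Suppose now that $m\ge2$ and that the result holds for $m-1$. Put
$A'=\Psi^{2^{m-2}}(A)$. We claim that every $c\in A'$ is stored. If
not, take $p$ and $D$ as above. For $q\in D$ the c.a.d.\ $\cP^q$ is
admissible, and the elements of $A$ are walls of it because
$\dim D=2$. By induction $(0,\dots,0,c)$ is a $0$-cell of $\cP^q$, so
\[
(q,0,\dots,0,c)\in\Sigma_n\qquad\text{for all }q\in D.
\]
By~(A2) we also have $(t,y,0,\dots,0,y/t)\in\Sigma_n$ for $(t,y)$ near
$p$. These two graphs lie over $D\times\{0\}^{n-3}$, which is a cell
by~(A1), and they meet over $p$. Lemma~\ref{lem:crossing} shows that
$y/t$ is constant near $p$. This contradiction proves the claim.

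By Lemma~\ref{lem:release}, $A'$ is a set of walls of the admissible
c.a.d.\ $\cP^{(0,0)}$. A second application of the inductive hypothesis
shows that $(0,\dots,0,c)$ is a $0$-cell of $\cP^{(0,0)}$, and so gives
a $0$-cell of $\cP$, for every
$c\in\Psi^{2^{m-2}}(A')=\Psi^{2^{m-1}}(A)$.
\end{proof}

It remains to see how fast $\Psi$ makes a set grow. Write
$L_N=\{i/N\mid1\le i\le N\}$.

\begin{lemma}\label{lem:growth}
If $N\ge3$ then $\Psi^3(L_N)\supseteq L_{N(N-1)}$.
\end{lemma}

\begin{proof}
If $1\in A$ then $A\subseteq\Psi(A)$. Dividing by $(N-1)/N$ shows that
$\Psi(L_N)\supseteq L_N\cup L_{N-1}$. Hence $\Psi^2(L_N)$ contains
$L_N$ and the numbers
\[
\frac{i}{N-1}-\frac iN=\frac{i}{N(N-1)}\qquad(1\le i\le N-1).
\]
Therefore $\Psi^3(L_N)$ contains $\frac jN-\frac i{N(N-1)}$ for
$1\le j\le N$ and $0\le i\le N-2$. These numbers make up
$L_{N(N-1)}$.
\end{proof}

\begin{corollary}\label{cor:count}
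Let $N\ge3$ and $r=\lfloor2^{m-1}/3\rfloor$. If every element of $L_N$
is a wall of an admissible c.a.d.\ $\cP$ of $\RR^{2m+2}$, then $\cP$
has more than $(N-1)^{2^r}$ cells in $K$.
\end{corollary}

\begin{proof}
Put $N_0=N$ and $N_{l+1}=N_l(N_l-1)$. Then $N_{l+1}-1\ge(N_l-1)^2$, so
$N_r>(N-1)^{2^r}$. By Lemma~\ref{lem:growth} we have
$L_{N_r}\subseteq\Psi^{3r}(L_N)\subseteq\Psi^{2^{m-1}}(L_N)$. Now apply
Proposition~\ref{prop:doubling}.
\end{proof}

We shall add one more variable by means of the following remark. If a
c.a.d.\ of $\RR^{n+1}$ is adapted to $K\times\{0\}$, then its cells in
that set are the $D\times\{0\}$, where $D$ runs through the cells of
$\cP_n$ in $K$. Since $K$ is closed, if all these $D\times\{0\}$ are
skeletal then so are all these $D$.

\begin{theorem}\label{thm:lower}
Let $n\ge10$, $s\ge6n$ and $d\ge2$. There is a set $\bF$ of at most $s$
integer polynomials of degree at most $d$ in $n$ variables such that
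every $\bF$-invariant c.a.d.\ whose cells in $[0,2]^n$ are skeletal has
at least
\[
(sd)^{2^{2^{n/2-6}}}
\]
cells. In particular this holds for every $\bF$-invariant closure
finite c.a.d.
\end{theorem}

\begin{proof}
Put $m=\lfloor n/2\rfloor-1\ge4$ and name the first $2m+2$ variables as
above. Let $\bF$ contain $\bG_m$, and also $x$ and $x-2$ for every
variable $x$. These are at most $3n$ polynomials. Put $N=(s-3n)d$, and
complete $\bF$ with the $s-3n$ polynomials obtained by multiplying the
forms $Nw-i$, $1\le i\le N$, together in groups of $d$.

For a c.a.d.\ $\cP$ as in the statement, $\cP_{2m+2}$ is admissible: if
$n$ is odd, we use the remark above. No open cell meets a hyperplane
$w=i/N$, so the elements of $L_N$ are walls. Since
$N-1\ge sd/2-1\ge(sd)^{1/2}$, Corollary~\ref{cor:count} gives at least
$(sd)^{2^{r-1}}$ cells. Finally, as $2^{m-1}\ge8$,
\[
r-1\ \ge\ (2^{m-1}-5)/3\ \ge\ 2^{m-4}\ \ge\ 2^{n/2-6}.\qedhere
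\]
\end{proof}

One may object that $\bF$-invariance is more than is needed to study a
single set $S$, and that cells outside $S$ are irrelevant. Neither
relaxation helps.

\begin{theorem}\label{thm:compact}
For each $m\ge1$ there is a compact set $S\subset\RR^{2m+3}$, defined
by $O(m)$ integer polynomials of degree at most $2$, with the following
property. Any c.a.d.\ adapted to $S$ that presents $S$ as a CW complex
has more than
\[
2^{2^{\lfloor2^{m-1}/3\rfloor}}
\]
cells in $S$.
\end{theorem}

\begin{proof}
List the polynomials of $\bG_m\cup\{3w-1,\,3w-2,\,w-1\}$ as
$g_1,\dots,g_{m+6}$, put $g_0=0$, and take
\[
S=\bigcup_{l=0}^{m+6}\big(K\cap\{g_l=0\}\big)\times\{l\}.
\]
Cells are connected, so a c.a.d.\ $\cP$ adapted to $S$ is adapted to
each term of this union. Hence $\cP_{2m+2}$ is adapted to each
$K\cap\{g_l=0\}$. By the remark above its cells in $K$ are skeletal,
and they correspond to cells of $\cP$ in $K\times\{0\}\subseteq S$.
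Apply Corollary~\ref{cor:count} with $N=3$.
\end{proof}

\subsection{Whitney c.a.d.s}\label{subsect:upper}

We now prove the upper bound. Like Baker~\cite{baker} we refine
repeatedly, but we aim at Whitney regularity rather than directly at
closure finiteness. The advantage is that Whitney regularity is local
and survives transverse cuts, so that a new section can do harm only
above its own boundary.

Say that a semi-algebraic set has \emph{size at most $N$} if it is
given by a quantifier-free formula of length at most $N$ in polynomials
of degree at most $N$. We use Collins' theorem in the following
form~\cite{collins}, \cite[Chapters~5, 11 and~12]{BPR}.

\begin{theorem}\label{thm:collins}
Given at most $N$ subsets of $\RR^\nu$ of size at most $N$, where
$N\ge2$, one can compute a Nash c.a.d.\ $\cQ$ adapted to them, and a
quantifier-free formula for every cell of every $\cQ_j$. The number of
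cells, their sizes, and the number of arithmetic operations and sign
tests are at most $N^{2^{O(\nu)}}$. The coefficients that occur lie in
the field generated by those of the input. Quantifiers can be
eliminated from a formula in $\nu$ variables within the same bounds.
\end{theorem}

This is the version in which the polynomials are closed under
$\partial/\partial x_j$ before $x_j$ is eliminated. The cells are then
given by sign conditions, by Thom's Lemma. Each section is a simple
root of some derivative, and is therefore Nash.

Until the proof of Theorem~\ref{thm:upper} we work in the cube $I^n$,
where $I=[-1,1]$, and we fix a finite family $\cA$ of semi-algebraic
subsets of $I^n$. The intermediate stages of the construction will not
be c.a.d.s, so we need a looser notion.

\begin{definition}\label{def:cutsystem}
A \emph{cut system} is a sequence $\Sigma=(\Sigma_1,\dots,\Sigma_n)$ of
semi-algebraic sets with
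$I^{j-1}\times\{\pm1\}\subseteq\Sigma_j\subseteq I^j$, such that the
fibres of $\pi_{j-1}|_{\Sigma_j}$ are finite. The \emph{pattern} of
$z\in I^j$ is the word $u\in\{0,1\}^j$ with $u_l=0$ if and only if
$\pi_lz\in\Sigma_l$. The \emph{stratum} $S_u\subseteq I^j$ is the set
of points with pattern $u$.
\end{definition}

Clearly $\dim S_u\le|u|$.

\begin{definition}\label{def:good}
A cut system is \emph{good} on a relatively open set $W\subseteq I^n$
if the following hold for every $z\in W$, where $u$ is the pattern
of~$z$.
\begin{enumerate}
\item[(G1)] For each $j\le n$, the stratum $S_{u_{\le j}}$ is a Nash
  submanifold near $\pi_jz$, and the $x_l$ with $l\le j$ and $u_l=1$
  are local coordinates on it.
\item[(G2)] Each $A\in\cA$ contains, or is disjoint from, some
  neighbourhood of $z$ in $S_u$.
\item[(G3)] For each $v\in\{0,1\}^n$ other than $u$, the pair
  $(S_v\cap W,S_u\cap W)$ is Whitney regular at $z$.
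\end{enumerate}
\end{definition}

By (G1) each non-empty $S_v\cap W$ is a manifold of dimension $|v|$, so
(G3) makes sense. Comparing dimensions in (G1) also shows that
\begin{equation}\label{eq:open}
\text{if }u_{\le j}=(p,1),\text{ then }S_{(p,1)}
\text{ is a neighbourhood of }\pi_jz\text{ in }S_p\times\RR.
\end{equation}

\begin{lemma}\label{lem:goodcad}
If $\Sigma$ is good on $I^n$, then the connected components of the
strata $S_u$, $u\in\{0,1\}^n$, are the cells in $I^n$ of a Nash c.a.d.\
adapted to $I^n$ and to $\cA$. They form a closure finite Whitney
stratification of~$I^n$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that the components of the strata in $I^j$
are cylindrically arranged Nash cells. Let $D$ be a component of
$S_p\subseteq I^{j-1}$ and put $X=\Sigma_j\cap(D\times I)$.
By~\eqref{eq:open}, $X$ is closed in $D\times I$, so $X\to D$ is
proper. By (G1) the same coordinates serve as local coordinates on $X$
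and on $D$, so $X\to D$ is a local Nash diffeomorphism. It is therefore
a finite covering. Its fibres are ordered by $x_j$, so $X$ is the union
of the graphs of Nash functions $-1=g_1<\dots<g_r=1$. These graphs, and
the bands between them, are the components of $S_{(p,0)}$ and
$S_{(p,1)}$ over $D$.

The cells are connected, so (G2) shows that each $A\in\cA$ is a union
of cells. They form a Whitney stratification by (G3), and it is closure
finite by Theorem~\ref{thm:mather}.
\end{proof}

The next lemma limits the harm that a new section can do.

\begin{lemma}\label{lem:slice}
Suppose $\Sigma$ is good on $W$. Let $H\subseteq I^j\setminus\Sigma_j$
be a section of a Nash c.a.d., of type $(p,0)$, whose base
$D=\pi_{j-1}H$ lies in $S_p$. If $W\cap\pi_j^{-1}(\partial H)=\emptyset$,
then the cut system obtained by adding $H$ to $\Sigma_j$ is good
on~$W$.
\end{lemma}

\begin{proof}
Let $z\in W$ have pattern $u$ with respect to $\Sigma$. If
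$\pi_jz\notin H$ then $\pi_jz\notin\Bar H$, and nothing changes near
$z$ or near any $\pi_lz$.

Suppose that $\pi_jz\in H$, so that $u_{\le j}=(p,1)$. Near
$\pi_{j-1}z$ the sets $D\subseteq S_p$ are manifolds of the same
dimension, so they coincide. Write $H$ as the graph of a Nash function
$g$ of the coordinates $x_l$ with $l<j$ and $p_l=1$. Then $h=x_j-g$ is
a Nash function on a neighbourhood of $z$ in $\RR^n$.

By~\eqref{eq:open}, no point near $z$ has an old pattern beginning with
$(p,0)$. So near $z$ the effect of the change is as follows. If $v$
begins with $(p,1)$, then $S_v$ is split into two new strata
$S_v\cap\{h\ne0\}$ and $S_v\cap\{h=0\}$, and on the second of these the
$j$-th letter of the pattern becomes $0$. The other strata are
unchanged. The same description holds near $\pi_lz$ for each $l\ge j$.

On a stratum that is split, $x_j$ and the arguments of $g$ are among
the local coordinates. So the restriction of $h$ is a submersion, and
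the local coordinates other than $x_j$ are local coordinates on its
zero set. This proves (G1). Condition (G2) holds because near $z$ the
new stratum of $z$ is contained in the old one.

For (G3), put $Y=S_u$ and $Y'=Y\cap\{h=0\}$. Let $X'$ be another new
stratum near $z$, contained in the old stratum $X$. Take
$a_\nu\in X'$ and $b_\nu\in Y'$ tending to $z$, with
$\RR(a_\nu-b_\nu)\to\ell$ and $T_{a_\nu}X'\to\tau'$. If $X'$ is open in
$X$, then $\ell\subseteq\tau'$: this follows from the regularity of
$(X,Y)$ if $X\ne Y$, and from the smoothness of $Y$ if $X=Y$.

Otherwise $X'=X\cap\{h=0\}$ and $X\ne Y$. Passing to a subsequence, we
may assume that $T_{a_\nu}X\to\tau$. Then $\tau$ contains both $\ell$
and $T_zY$, so in particular $d_zh$ does not vanish on $\tau$. Hence
the inclusion $\tau'\subseteq\tau\cap\ker d_zh$ is an equality, for
reasons of dimension. Since $h(a_\nu)=h(b_\nu)=0$, we also have
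$\ell\subseteq\ker d_zh$, and so $\ell\subseteq\tau'$.
\end{proof}

We can now describe one refinement. A \emph{stage} is a pair
$(\Sigma,B)$ in which $B\subseteq I^n$ is closed and semi-algebraic and
$\Sigma$ is a cut system that is good on $I^n\setminus B$. Given a
stage, use Theorem~\ref{thm:collins} to find a Nash c.a.d.\ $\cQ$
adapted to $I^n$, to $B$, to $\cA$ and to the sets
$\Sigma_j\times\RR^{n-j}$.

A \emph{new section at level $j$} is a section of the form $H=\pi_jQ$,
where $Q\in\cQ$ and $Q\subseteq B$, that is not contained in
$\Sigma_j$. It is then disjoint from $\Sigma_j$. Let $\Sigma'_j$ be the
union of $\Sigma_j$ and the new sections at level $j$. Each
$\Sigma'_j$ is a union of sections of $\cQ_j$, so
\begin{equation}\label{eq:pattern}
\text{on each cell }Q\subseteq B\text{ of }\cQ,\text{ the }
\Sigma'\text{-pattern is the type of }Q.
\end{equation}

For such a cell $Q$, let $Z(Q)$ be the set of $z\in Q$ at which one of
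the following occurs:
\begin{enumerate}
\item[(Z1)] $\pi_jz\in\partial R$ for some $j$ and some $R\in\cQ_j$
  with $\dim R\le\dim\pi_jQ$;
\item[(Z2)] $(R,Q)$ is not Whitney regular at $z$, for some other cell
  $R\in\cQ$.
\end{enumerate}
Then $\dim Z(Q)<\dim Q$. For (Z1) this holds because
$\dim\partial R<\dim\pi_jQ$ and the fibres of $Q\to\pi_jQ$ have
constant dimension, and for (Z2) it is Theorem~\ref{thm:generic}.
Finally, put
\[
B'=\bigcup_{Q\subseteq B}\Bar{Z(Q)}\ \cup\
\bigcup_{j=1}^n\ \bigcup_{H\text{ new at level }j}
\big(\partial H\times I^{n-j}\big).
\]
Cells of a c.a.d.\ are locally closed, so $B'$ is closed.

\begin{proposition}\label{prop:stage}
The pair $(\Sigma',B')$ is a stage.
\end{proposition}

\begin{proof}
Put $W'=I^n\setminus B'$ and $W=W'\setminus B$. Add the new sections to
$\Sigma$ one at a time, in increasing order of level. When $H$ is
added, the lower levels are complete, so by~\eqref{eq:pattern} the
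pattern on the base of $H$ is the type of that base.
Lemma~\ref{lem:slice} therefore applies each time, and $\Sigma'$ is
good on~$W$.

It remains to consider $z\in W'\cap B$. Let $Q$ be its cell in $\cQ$,
of type $i$, and write $S'_v$ for the strata of $\Sigma'$. The pattern
of $z$ is $i$. The stratum $S'_{i_{\le j}}$ is a union of cells of
$\cQ_j$ of dimension at most $|i_{\le j}|=\dim\pi_jQ$. Since (Z1) does
not occur at $z$, this stratum coincides with the Nash cell $\pi_jQ$
near $\pi_jz$. This gives (G1) and (G2) at $z$, and so throughout $W'$.

Now let $v\ne i$, and consider sequences $a_\nu\in S'_v\cap W'$ and
$b_\nu\in S'_i$ as in Definition~\ref{def:whitney}. We may assume that
$b_\nu\in Q$. The manifold $S'_v\cap W'$ coincides with a single cell
of $\cQ$ near each point of a dense subset. We may move the $a_\nu$
into that subset without changing any of the limits, and then assume
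that the cell is the same cell $R$ for all $\nu$. Since (Z2) does not
occur at $z$, we obtain (G3).
\end{proof}

The set $B'$ need not be contained in $B$, and we need a way of
measuring progress. Let $k\subset\RR$ be the countable field generated
by the coefficients of the polynomials defining $\cA$. We shall start
from a stage defined over $k$, and then all the sets constructed above
are defined over $k$. Give the coordinates the weights
\[
\alpha_j=2^{(n+1-j)/2}\qquad(1\le j\le n+1).
\]
They decrease to $\alpha_{n+1}=1$. Summing a geometric series gives
$\sum_{l>j}\alpha_l=(1+\sqrt2)(\alpha_j-1)$, and so
\begin{equation}\label{eq:weights}
\alpha_{j-1}+\alpha_j=(1+\sqrt2)+\sum_{l=j+1}^{n+1}\alpha_l
\qquad(2\le j\le n).
\end{equation}
In other words, two adjacent coordinates outweigh all the later ones.

For a word $i\in\{0,1\}^j$ put
\begin{equation}\label{eq:abel}
\Phi(i)=\sum_{l\le j}\alpha_li_l
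=\sum_{l<j}(\alpha_l-\alpha_{l+1})\,|i_{\le l}|+\alpha_j\,|i|.
\end{equation}
For $z\in\RR^j$ let $\theta(z)\in\{0,1\}^j$ be the word with
$\theta_l(z)=1$ if and only if $z_l$ is transcendental over
$k(z_1,\dots,z_{l-1})$, and write $\Phi(z)=\Phi(\theta(z))$. Thus
$|\theta(z)_{\le l}|=\trdeg_kk(\pi_lz)$. Recall that a point of a
semi-algebraic set $X$ defined over $k$ has transcendence degree at
most $\dim X$.

\begin{lemma}\label{lem:specialise}
Let $C\subseteq\RR^j$ be a c.a.d.\ cell of type $i$, defined over $k$.
Then $C$ contains a point whose word $\theta$ is $i$. Moreover, for all
$z\in\Bar C$:
\begin{enumerate}
\item[(i)] $\Phi(z)\le\Phi(i)$;
\item[(ii)] if $\trdeg_kk(z)<\dim C$, then $\Phi(z)\le\Phi(i)-\alpha_j$;
\item[(iii)] if $C$ is a section and $z\in\partial C$, then $j\ge2$ and
  $\Phi(z)\le\Phi(i)-\alpha_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To find the point, choose its coordinates in order. In a section the
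choice is forced, and is algebraic over the field generated so far. In
a sector we may make a transcendental choice, because that field is
countable.

If $z\in\Bar C$ then $\pi_lz\in\Bar{\pi_lC}$, so
$|\theta(z)_{\le l}|\le|i_{\le l}|$ for all $l$. All the coefficients
in~\eqref{eq:abel} are positive, so (i) and (ii) follow. In (iii), $C$
is closed in $\pi_{j-1}C\times\RR$, so
$\pi_{j-1}z\in\partial(\pi_{j-1}C)$. Hence the inequality is strict for
both $l=j-1$ and $l=j$, and $\Phi$ drops by at least
$(\alpha_{j-1}-\alpha_j)+\alpha_j$.
\end{proof}

\begin{definition}\label{def:potential}
A \emph{defect} of $z\in I^n$ with respect to $\Sigma$ is an index
$l\le n$ such that $\theta_l(z)=0$ but $\pi_lz\notin\Sigma_l$. We also
count $n+1$ as a defect of every point. The \emph{potential} of $z$ is
\[
P_\Sigma(z)=\max\{\Phi(\pi_{l-1}z)+\alpha_l\mid l\text{ is a defect of }z\}.
\]
\end{definition}

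The potential takes finitely many values, and
\begin{equation}\label{eq:range}
1\ \le\ P_\Sigma(z)\ \le\ \sum_{l=1}^{n+1}\alpha_l\ <\ 4\cdot2^{n/2}.
\end{equation}

\begin{proposition}\label{prop:descent}
If $P_\Sigma\le\lambda$ on $B$, then $P_{\Sigma'}\le\lambda-1$ on $B'$.
\end{proposition}

\begin{proof}
Let $Q\subseteq B$ be a cell of $\cQ$, of type $i$. Evaluating
$P_\Sigma$ at a point of $Q$ whose word $\theta$ is $i$, we find that
\begin{align}
\Phi(i)+1&\le\lambda,\label{eq:top}\\
\Phi(i_{\le j})+\alpha_j&\le\lambda
\quad\text{if $\pi_jQ$ is a new section.}\label{eq:cut}
\end{align}

Next, suppose that $l\le n$ is a defect of $z\in I^n$ with respect to
$\Sigma'$, and that $\pi_lz\in\Bar{\pi_lQ}$. We claim that
\begin{equation}\label{eq:early}
\Phi(\pi_{l-1}z)+\alpha_l\le\Phi(i_{\le l}).
\end{equation}
If $i_l=1$, this is Lemma~\ref{lem:specialise}(i) applied to
$\pi_{l-1}Q$. If $i_l=0$, then $\pi_lQ\subseteq\Sigma'_l$ while
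$\pi_lz\notin\Sigma'_l$, so $\pi_lz\in\partial(\pi_lQ)$.
Lemma~\ref{lem:specialise}(iii) then gives
$\Phi(\pi_{l-1}z)\le\Phi(\pi_lz)\le\Phi(i_{\le l})-\alpha_{l-1}$, and
the claim follows because $\alpha_l<\alpha_{l-1}$.

Now let $z\in B'$, and let $l$ be a defect of $z$ with respect to
$\Sigma'$. We must show that $\Phi(\pi_{l-1}z)+\alpha_l\le\lambda-1$.

Suppose first that $z\in\Bar{Z(Q)}$. If $l\le n$, use \eqref{eq:early}
and~\eqref{eq:top}. If $l=n+1$, note that
$\trdeg_kk(z)\le\dim Z(Q)<\dim Q$. So
Lemma~\ref{lem:specialise}(ii) and~\eqref{eq:top} give
\[
\Phi(z)+\alpha_{n+1}\le\Phi(i)-\alpha_n+\alpha_{n+1}\le\lambda-1.
\]

Suppose instead that $\pi_jz\in\partial H$, where $H=\pi_jQ$ is a new
section. If $l\le j$, then \eqref{eq:early} and~\eqref{eq:cut} give the
bound $\lambda-\alpha_j\le\lambda-1$. If $l>j$, we use
Lemma~\ref{lem:specialise}(iii), then~\eqref{eq:cut},
then~\eqref{eq:weights}:
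\begin{align*}
\Phi(\pi_{l-1}z)+\alpha_l
&\le\Phi(\pi_jz)+\alpha_{j+1}+\dots+\alpha_{n+1}\\
&\le\Phi(i_{\le j})-\alpha_{j-1}+\alpha_{j+1}+\dots+\alpha_{n+1}\\
&\le\lambda-(1+\sqrt2).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\bF$ be a set of $s$ real polynomials of degree at most $d$ in $n$
variables, with $sd\ge2$. In the given coordinates there is an
$\bF$-invariant Nash c.a.d.\ of $\RR^n$ that is closure finite and is a
Whitney stratification, and that has at most
\[
(sd)^{2^{O(n2^{n/2})}}
\]
cells. It can be computed with the same bound on the number of
arithmetic operations and sign tests, and it presents every compact
union of its cells as a CW complex.
\end{theorem}

\begin{proof}
Identify $\RR^n$ with $(-1,1)^n$ by applying the Nash diffeomorphism
$x\mapsto x/\sqrt{1+x^2}$ to each coordinate. Let $\cA$ consist of the
images of the sets $\{f>0\}$, $\{f=0\}$ and $\{f<0\}$ for $f\in\bF$. By
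Theorem~\ref{thm:collins} these have size $(sd)^{2^{O(n)}}$.

Start from the stage with $\Sigma_j=I^{j-1}\times\{\pm1\}$ and $B=I^n$,
and repeatedly replace $(\Sigma,B)$ by $(\Sigma',B')$. By
Proposition~\ref{prop:descent} and~\eqref{eq:range}, the set $B$ is
empty after at most $T=\lceil4\cdot2^{n/2}\rceil$ refinements. By
Proposition~\ref{prop:stage} the final cut system is then good on
$I^n$, so Lemma~\ref{lem:goodcad} provides a decomposition of $I^n$.
Each of its cells lies in the open cube or is disjoint from it. We keep
those in the open cube and carry them back to $\RR^n$. This gives an
$\bF$-invariant Nash c.a.d., and it is still closure finite and Whitney
regular because these properties are preserved by diffeomorphisms. The
statement about CW complexes is Proposition~\ref{prop:CW}.

It remains to count. For a submanifold $R$, a vector $\xi$ lies in
$T_aR$ if and only if
\[
\forall\eta>0\ \ \exists c\in R\ \ \exists\mu\in\RR:\quad
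\|c-a\|<\eta\ \text{ and }\ \|\mu(c-a)-\xi\|<\eta.
\]
The pair $(R,Q)$ is Whitney regular at $z$ if and only if for every
$\varepsilon>0$ there is $\delta>0$ such that, for all $a\in R$ and
$b\in Q$ within $\delta$ of $z$, some $\xi\in T_aR$ satisfies
$\|\xi-(a-b)\|\le\varepsilon\|a-b\|$. So (Z2) is expressed by a formula
in $O(n)$ variables, and the same is true of closures and boundaries.

Suppose that $N$ bounds $n$, the number of sets in $\cA$, and the sizes
of those sets, of $B$ and of the $\Sigma_j$. A refinement consists of
one application of Theorem~\ref{thm:collins} to find $\cQ$, followed by
quantifier eliminations in $O(n)$ variables for the cells of $\cQ$ and
for pairs of them. It therefore replaces $N$ by $N^{2^{O(n)}}$, and
this also bounds its cost. After $T$ refinements all the sizes are at
most $(sd)^{2^{O(nT)}}$.

Finally, compute once more a c.a.d.\ $\cQ$ adapted to the sets
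$\Sigma_j\times\RR^{n-j}$. Each cell of $\cQ$ in $I^n$ is connected and
lies in one stratum, so the cells of Lemma~\ref{lem:goodcad} are unions
of cells of $\cQ$. They can be read off by counting, in each cylinder,
the sections that lie in $\Sigma_j$. One more quantifier elimination
for each cell carries them back to $\RR^n$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together
prove~\eqref{eq:main}, and they prove the same bounds with ``skeletal''
in place of ``closure finite''. This answers both parts of
Question~\ref{qu:main}. In particular
\[
\log_2\log_2\log_2M(n,6n,2)=\frac n2+O(\log n).
\]

\section{The order of the variables}\label{sect:order}

The size of a c.a.d.\ can depend greatly on the order of the
variables~\cite{BD}. Reordering also preserves sparsity, so it is a
natural thing to try when a general linear change is unacceptable. It
does not remove the third exponential.

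\begin{corollary}\label{cor:order}
For each $n\ge4$ there is a set $\bF$ of $O(n^4)$ integer polynomials
of degree at most $2$ in $n$ variables, each with at most three terms,
such that for every order of the variables every $\bF$-invariant
skeletal c.a.d.\ has more than
\[
2^{2^{\lfloor2^{\lfloor n/2\rfloor-2}/3\rfloor}}
\]
cells.
\end{corollary}

\begin{proof}
Put $m=\lfloor n/2\rfloor-1$. Take the polynomials of $\bG_m$ together
with $w$, $w-2$, $3w-1$, $3w-2$ and $w-1$, and let $\bF$ consist of all
their images under permutations of the $n$ variables. Each involves at
most four variables, and up to permutation there are boundedly many of
them, so $|\bF|=O(n^4)$. Whatever the order, $\cP_{2m+2}$ is admissible
and the elements of $L_3$ are walls, as in the proof of
Theorem~\ref{thm:lower}. Apply Corollary~\ref{cor:count}.
\end{proof}

For these polynomials, then, a generic linear change of coordinates
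gives a closure finite c.a.d.\ of doubly exponential size, while every
permutation of the coordinates leaves a triply exponential one. Note
also that Section~\ref{subsect:lower} uses only the continuity of the
sections, so the lower bounds remain true if the cells are not required
to be semi-algebraic.

The bounds in~\eqref{eq:main} still differ by a factor $O(n)$ in the
second exponent. It arises because each refinement in
Section~\ref{subsect:upper} computes a complete c.a.d.

\begin{question}\label{qu:gap}
Is $M(n,s,d)\le(sd)^{2^{O(2^{n/2})}}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{baker} H.~Baker, \emph{Cylindrical algebraic decompositions
  with monotone cell}. Ph.D.\ thesis, University of Bath.

\bibitem{basusurvey} S.~Basu, Algorithms in real algebraic geometry: a
  survey. arXiv:1409.1534.

\bibitem{BGV} S.~Basu, A.~Gabrielov and N.~Vorobjov, Triangulations of
  monotone families I: two-dimensional families. \emph{Proc.\ London
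  Math.\ Soc.}\ 111 (2015), 1013--1051.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in
  real algebraic geometry}, 2nd edition. Springer, 2006.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
  geometry}. Springer, 1998.

\bibitem{BD} C.W.~Brown and J.H.~Davenport, The complexity of
  quantifier elimination and cylindrical algebraic decomposition.
  \emph{Proc.\ ISSAC 2007}, 54--60.

\bibitem{collins} G.E.~Collins, Quantifier elimination for real closed
  fields by cylindrical algebraic decomposition. Lecture Notes in
  Computer Science 33, Springer, 1975, 134--183.

\bibitem{coste} M.~Coste, \emph{An introduction to o-minimal geometry}.
  Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{DH} J.H.~Davenport and J.~Heintz, Real quantifier elimination
  is doubly exponential. \emph{J.~Symbolic Comput.}\ 5 (1988), 29--35.

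\bibitem{DLS} J.H.~Davenport, A.F.~Locatelli and G.K.~Sankaran, Regular
  cylindrical algebraic decomposition. arXiv:1803.04029.

\bibitem{GWPL} C.G.~Gibson, K.~Wirthm\"uller, A.A.~du~Plessis and
  E.J.N.~Looijenga, \emph{Topological stability of smooth mappings}.
  Lecture Notes in Mathematics 552, Springer, 1976.

\bibitem{lazard} D.~Lazard, CAD and topology of semi-algebraic sets.
  \emph{Math.\ Comput.\ Sci.}\ 4 (2010), 93--112.

\bibitem{mather} J.~Mather, Notes on topological stability.
  \emph{Bull.\ Amer.\ Math.\ Soc.}\ 49 (2012), 475--506.

\bibitem{michel} L.~Michel, On some exotic cylindrical algebraic
  decompositions and cells. arXiv:2601.09795.

\bibitem{SS} J.T.~Schwartz and M.~Sharir, On the ``piano movers''
  problem II. General techniques for computing topological properties
  of real algebraic manifolds. \emph{Adv.\ in Appl.\ Math.}\ 4 (1983),
  298--351.

\end{thebibliography}

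\end{document}
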